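# Collective oscillations and information transfer without a coupling threshold in heterogeneous chaotic map networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mutual prediction error has been proposed as an order parameter for nontrivial collective behavior. In simulations of globally coupled logarithmic maps with disordered parameters, it indicates a second order transition at a coupling $\epsilon\simeq0.04$. The same network is analyzed here in the limit of infinite size, and its critical coupling is proved to be zero: the turbulent state is linearly unstable for every $0<\epsilon\le1/2$. At weak coupling the growth rate is of order $\epsilon^{2/3}e^{-2/(3\epsilon)}$, and period-two collective states exist with amplitude of order $e^{-1/\epsilon}$. In these states, the prediction error obtained from $M$ independent samples falls from $\sqrt2$ to $0$ at $\epsilon\simeq1/\ln M$.

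---

Networks of chaotic maps can display ordered macroscopic motion while their elements remain chaotic and unsynchronized [1,2]. Cisneros *et al.* [3] proposed to detect this nontrivial collective behavior by measuring how well the time series of one element predicts the mean field. Among their examples are globally coupled logarithmic maps [4,5] with heterogeneous parameters. For $10^4$ elements they found that the prediction error starts to fall at $\epsilon_c\simeq0.04$, in a way that resembles a second order transition. Related networks have since been studied with other information measures, again numerically [6]. Where does this transition lie in the infinite network, and what is its order? What does the prediction error detect near it?

Rigorous results on other models suggest a positive threshold. Weakly coupled smooth expanding maps have a unique attracting stationary state [7], as do weakly coupled intermittent maps [8], and bifurcations have been established at finite coupling [9]. Smooth disorder also tends to regularize the collective response [10]. On the other hand, simulations show that disorder can induce order through the periodic windows of the logistic map [11]. Nonrigorous analyses of tent maps predict exponentially small collective motion at arbitrarily weak coupling, caused by jumps in the invariant density [12].

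In this article we prove that the network of Ref. [3] has no threshold, through a different mechanism. The coupling pushes a few elements across a period-doubling point, and the responses of the elements on the two sides of that point add up to a logarithmic divergence. As in the Cooper instability [13], any nonzero interaction is then sufficient.

The network is

$$
x^i_{t+1}=(1-\epsilon)f_i(x^i_t)+\epsilon h_t,\qquad h_t=\frac1N\sum_{j=1}^N f_j(x^j_t),\qquad f_i(x)=b_i+\ln|x|, \tag{1}
$$

with $b_i$ uniformly distributed in $[-1,1]$. To each delay vector $(x^i_t,\dots,x^i_{t-d+1})$ one associates its nearest neighbor among $M$ reference vectors. If that neighbor has time index $t'$, the prediction error $E_d$ of Ref. [3] is given by

$$
E_d^2=\overline{(h_{t+1}-h_{t'+1})^2}\,\big/\,\mathrm{Var}\,h . \tag{2}
$$

We use the usual description of the limit $N=\infty$ [2,7], in which each value of $b$ carries a probability distribution of states. Let $\langle\cdot\rangle=\frac12\int_{-1}^1db$, $y=x/(1-\epsilon)$ and $\kappa=\epsilon/(1-\epsilon)$. Then Eq. (1) becomes

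$$
y_{t+1}=b+c_t+\ln|y_t|,\qquad c_t=\ln(1-\epsilon)+\kappa h_t=c_\epsilon+\kappa\langle m_t\rangle, \tag{3}
$$

where $c_\epsilon=\ln(1-\epsilon)/(1-\epsilon)$ and $m_t$ is the mean of $\phi(y)=\ln|y|$ at given $b$.

We seek solutions $c_t=c+(-1)^tA$ with $A\ge0$. Each element lies on its attracting orbit of period at most two if it has one. Otherwise it is distributed according to its invariant densities, which are constructed below. With $\mu=(m_0+m_1)/2$ and $D=(m_0-m_1)/2$, self-consistency reads

$$
c=c_\epsilon+\kappa\langle\mu\rangle,\qquad A=\kappa\langle D\rangle . \tag{4}
$$

A solution is a *turbulent state* if $A=0$ and a *period-two state* if $A>0$. We write $F\asymp G$ when $F/G$ lies between two positive constants.

**Theorem 1.** *For every $0<\epsilon\le1/2$ a turbulent state exists. Every turbulent state is linearly unstable, with a mode $\delta h_t\propto(-1/r)^t$, $0<r<1$. As $\epsilon\to0$, all such modes satisfy*

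$$1-r\asymp\epsilon^{2/3}e^{-2/(3\epsilon)} .$$

**Theorem 2.** *For every sufficiently small $\epsilon>0$ there is a period-two state $h_t=\bar h+(-1)^ta$ with*

$$a\asymp e^{-1/\epsilon}.$$

*A fraction $\asymp\epsilon$ of its elements is periodic, and the others are chaotic.*

**Theorem 3.** *In the states of Theorem 2, take an element with fixed $b\in(-1,1)$ and a dimension $d\ge2$. Draw the query vector and the $M$ reference vectors independently, with even and odd times equally likely. At fixed $\epsilon$, $E_d\to0$ as $M\to\infty$. If $\epsilon\to0$ and $M\to\infty$ together, then*

$$
E_d\to\begin{cases}\sqrt2, & M\epsilon\,e^{-1/\epsilon}\to0,\\ 0, & M\epsilon\,e^{-1/\epsilon}\to\infty .\end{cases}
$$

*In particular, for $\epsilon=\vartheta/\ln M$ the limit of $E_d$ jumps from $\sqrt2$ to $0$ at $\vartheta=1$.*

To prove these results we first study one forced element,

$$y_{t+1}=\beta_t+\ln|y_t|,\qquad \beta_t=\beta+(-1)^tA,\qquad\beta=b+c .$$

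Let $T$ be the unforced map and put $\Delta=\beta+1$. An orbit of period at most two on the negative axis has the form $-e^{\mu\pm D}$, with

$$
A=e^\mu\sinh D-D,\qquad-\beta=\mu+e^\mu\cosh D, \tag{5}
$$

and its multiplier is $e^{-2\mu}$. For $\mu\ge0$ the first equation determines $D\in[0,(6A)^{1/3}]$. The second then makes $-\beta$ increase with $\mu$, at the rate $(e^{2\mu}-1)/(e^\mu\cosh D-1)$. An attracting or neutral orbit of this kind therefore exists exactly when $\beta\le\beta_*(A)$, where $\beta_*=-1-O(A^{2/3})$.

We distinguish three kinds of parameters:

- *Locked:* $\beta\le\beta_*(A)$.
- *Regular:* $|\beta|<1$ and $\alpha=A/\sigma^3\le\alpha_0$, where $\sigma=\sqrt{1-\beta^2}$ and $\alpha_0$ is a small constant.
- *Critical:* $A$ is small, $\beta_*<\beta<0$, and the parameters are not regular. In this case $|\Delta|\le CA^{2/3}$.

Constants $C$ and $C_i$ are independent of $\beta$, $A$ and $r$.

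The chaos of the logarithmic map follows from an explicit inequality. Let $|\beta|\le1$, $q(y)=(y-\beta)^2+\sigma^2$ and $\xi=\ln|y|$. Then $q(Ty)=\xi^2+\sigma^2$ and $q(y)/|y|\ge2\cosh\xi-2|\beta|$. Hence

$$
\frac{q(y)}{|y|}-q(Ty)\ge(1-|\beta|)^2+\frac{\xi^4}{12}\ge\frac{q(Ty)^2}{16}. \tag{6}
$$

Thus $T$ stretches the length element $dy/q(y)$ by at least $1+q(Ty)/16$. Since $\sqrt q$ is 1-Lipschitz and at least $\sigma$, a forced step with regular parameters stretches it by at least $1+q(y_{t+1})/32$. Averaging the logarithm of the stretching factor gives $\mu\le0$ for regular parameters.

The inverse branches are $\psi_\pm(y)=\pm e^{y-\beta_t}$. In the coordinate $\arctan y$ they are smooth maps of $[-\infty,\infty]$, with all derivatives vanishing at both ends. The vector fields $\partial_y$ and $y\partial_y$ are smooth there too. Bounds on maps and densities are understood in this coordinate, which makes no difference on bounded sets.

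When $\beta$ is within a small constant $\Delta_0$ of $+1$ or $-1$, the map is intermittent, of type I or III respectively [4,14]. Orbits then move slowly in a small interval $U$ around $+1$ or $-1$. For other $\beta$ we let $U$ be empty.

Put $\ell=\min(1,\sqrt q)$ for regular parameters and $\ell=\min(1,|y+1|+A^{1/3})$ for critical ones. Let $\lambda=\ell^{-1}$ if $\beta<0$ and $\lambda=\ell^{-2}$ if $\beta\ge0$. We say that a function $g$ has *envelope* $e$ if $|\partial^ig|\le C_i\lambda^ie$ for all $i\ge0$.

Let $\Psi_k$ be the $k$-fold composition of $\psi_+$, or of $\psi_-$. On the corresponding half-line $\pm y\ge0$ define

$$S_\pm g=\sum_{k\ge0}w_k\,(g\circ\Psi_k)\,|\Psi_k'|,\qquad|w_k|\le1,$$

where $g$ may depend on the parity of $k$.

**Lemma 1.** *For regular parameters, $S_\pm$ takes envelope $1$ to envelope $\ell^{-2}$. It takes envelope $\sigma\ell^{-3}$ to $\sigma^{-1}\ell^{-2}$, except possibly in the slow interval at $-1$. The first statement also holds for critical parameters outside $U$. In both cases $\sum_k\|\Psi_k'\|_{C^i}\le C_i$, the norms being taken on $[0,\infty]$ for $\psi_-$ and on $I_t=[0,e^{-\beta_t}]$ for $\psi_+$.*

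*Proof.* Orbits of $\psi_+$ tend to $+\infty$, because $\psi_+(y)-y\ge1-\beta_t>0$. The two-step composition of $\psi_-$ is increasing and bounded, and all its fixed points attract because the element is not locked. It therefore has just one fixed point $p$, which attracts every orbit. By Eq. (6), this remains true at $(\beta,A)=(-1,0)$.

By compactness, an orbit outside $U$ needs a bounded number of steps to reach either $U$ or a uniformly contracting neighborhood of its limit. In the latter, all derivatives of $\Psi_k$ decay geometrically. So only the passage through $U$ needs study.

Let $G$ be the two-step inverse map in $U$, for either parity of time, and let $v(y)=G(y)-y$. Near $+1$ we have $v\asymp\ell^2$. Near $-1$, with $\eta=y+1$, direct expansion gives

$$\ln G'=-\Delta-\tfrac12\eta^2+O(\ell^3),\qquad(\ln G')'=O(\ell),\qquad v(-1)=O(A+\Delta^2).$$

Consequently, with $\eta_p=p+1$,

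$$
v=-(y-p)Q,\qquad Q=\Delta+\tfrac16(\eta^2+\eta\eta_p+\eta_p^2)+O(\ell^3),\qquad Q>0. \tag{7}
$$

For critical parameters, $\eta_p=O(A^{1/3})$. For regular ones, $\eta_p=O(\alpha\sigma+\sigma^2)$, so that

$$
Q=(\Delta+\eta^2/6)\,[1+O(\alpha+\ell)]\asymp\ell^2 . \tag{8}
$$

Along an orbit $y_n=G^n(y)$, the ratio $v(y_{n+1})/v(y_n)$ is the mean of $G'$ between $y_n$ and $y_{n+1}$. Therefore

$$
(G^n)'(y)=\frac{v(y_n)}{v(y)}\,e^{O(V)}, \tag{9}
$$

where $V$ is the variation of $\ln G'$ over the interval traversed. It is $O(1)$ near $+1$ and $O(\ell^2)$ near $-1$. Since $|v(y_n)|$ is the length of a step, any power $F$ of $\ell$ satisfies

$$
\sum_nF(y_n)(G^n)'(y)\asymp\frac1{|v(y)|}\int F, \tag{10}
$$

with the integral taken over the interval traversed.

For regular parameters it follows that $\sum_n(G^n)'\le C\ell^{-2}$ and $(G^n)'\lambda(y_n)\le C\lambda(y)$. With $H=\ln G'$ we also have

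$$\sum_n|H^{(j)}(y_n)|\,[(G^n)']^j\le C_j\lambda^j\qquad(j\ge1).$$

Near $-1$ this uses $H'=O(\ell)$ for $j=1$ and $(G^n)'\le C$ for $j\ge2$. Differentiating $\ln(G^n)'=\sum_{k<n}H\circ G^k$ repeatedly, we get by induction $|\partial^i(G^n)'|\le C_i\lambda^i(G^n)'$. The envelopes now follow from the chain rule and Eq. (10), because $\int\sigma\ell^{-3}\asymp\sigma^{-1}$.

An orbit coming from outside enters $U$ where $|v|\asymp1$. For such orbits the argument works with $\lambda=1$, for critical parameters too, and gives $|\partial^i(G^n)'|\le C_i|v(y_n)|$. The images of the starting intervals named in the lemma tile a half-line, and each step is covered by at most three adjacent tiles. Summing the lengths of the tiles proves the last statement. ∎

Let $L=L_++L_-$ be the transfer operator of the unforced map, with $L_\pm g(y)=e^{y-\beta}g(\pm e^{y-\beta})$. The next lemma uses the standard tools of first-return maps and the Lasota–Yorke inequality [15], which have been applied to intermittent response problems in Refs. [16]. What we need is uniformity up to both bifurcation points.

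**Lemma 2.** *(i) For regular or critical parameters there is a unique invariant pair $\rho_0,\rho_1$ of probability densities at even and odd times. It depends continuously on $(\beta,A)$ in the uniform norm. For regular parameters both densities have envelope $\sigma\ell^{-2}$. For $\beta$ near $-1$ there are constants $\nu_i$ such that $\rho_i\le C\nu_i$ outside $U$, while in $U$*

$$
\rho_i\asymp\nu_i/Q_i,\qquad\rho_i=(\nu_i/Q_i)\,[1+O(\ell)]. \tag{11}
$$

*(ii) Let $A=0$, $|\beta|<1$ and $0\le r\le1$. If $s$ has envelope $\sigma\ell^{-3}$ and $u\in L^1$ solves $(1+rL)u=s$, then $|u-u_1|\le C\sigma^{-1}\ell^{-2}$. Here $u_1=\sum_{k\ge0}(-rL_-)^ks$ in the slow interval at $-1$, and $u_1=0$ elsewhere.*

*Proof.* An orbit visits $I_t$ just before it becomes negative. Consider the first return to the disjoint union of $I_0$ and $I_1$. Its inverse branches are $\Psi=\psi_+\psi_-^k\psi_+^n$, with $k\ge1$, $n\ge0$ and return time $\tau=k+n+1$. They have four uniform properties.

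(a) $\sum_\Psi\|\Psi'\|_{C^i}\le C_i$. This follows from Lemma 1.

(b) Compositions of $j$ branches have derivative at most $C\Lambda^{-j}$, with $\Lambda>1$. For regular parameters this follows from the stretching estimate, since $q\asymp1$ on $I_t$. For critical parameters it follows by continuity from $(-1,0)$. Indeed, finitely many branches change little. The others have uniformly small derivative, because they come close to $+\infty$ or to $p$, where $v$ is small.

(c) For each $\delta>0$, we have $|\Psi''|\le C_\delta|\Psi'|$ except on a set of branches with $\sum\|\Psi'\|_{C^1}\le\delta$. Branches whose orbits stay in a given bounded set have bounded distortion, by the proof of Lemma 1. The rest approach $+\infty$, where $\psi_+$ is flat.

(d) Each interval is mapped into each of the two intervals by a branch with $|\Psi'|\ge1/C$. Take $n=0$ and $k=1,2$.

Properties (a) and (c) pass to compositions of any fixed length.

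Let $R_rg=\sum_\Psi r^\tau(g\circ\Psi)|\Psi'|$ and $R=R_1$. By (b) and (c),

$$\|(R_r^jg)'\|_1\le C\Lambda^{-j}\|g'\|_1+C_{\delta,j}\|g\|_1+\delta\|g\|_\infty .$$

Use $\|g\|_\infty\le C(\|g\|_1+\|g'\|_1)$, fix a large $j$ and a small $\delta$, and iterate. This gives $\|(R_r^jg)'\|_1\le C\theta^j\|g'\|_1+C\|g\|_1$ for all $j$, with $\theta<1$. Put $\|g\|_*=\max(\|g\|_1,\|g'\|_1/K)$, with $K$ large.

Suppose that $g\ge0$, $\|g\|_*\le1$ and $\int g\ge1/4$. Let $J$ run over the images of the compositions of $j-1$ branches. By (b), $\sum_J|J|\inf_Jg\ge1/4-CK\Lambda^{-j}$. For $j$ large and $\delta$ small, this sum stays above $1/8$ after the exceptional branches in (c) are discarded. Composing each remaining branch with one from (d) gives $R^jg\ge\delta_0$ on both intervals, for a uniform $\delta_0>0$.

Now let $\int g=0$ and $\|g\|_*\le1$. If $\|g\|_1\ge1/2$, the lower bound applies to both the positive part $g^+$ and the negative part $g^-$. Since $|R_r^jg|\le\max(R^jg^+,R^jg^-)$, a fixed amount of $L^1$ norm is lost. If $\|g\|_1<1/2$ there is nothing to prove about that norm. In both cases $\|(R_r^jg)'\|_1\le K/2$ for large $j$. Hence, for a fixed $j$ and a uniform $\delta_1>0$,

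$$
\|R_r^jg\|_*\le(1-\delta_1)\|g\|_*\qquad\text{whenever }\textstyle\int g=0 . \tag{12}
$$

For $r=1$ this yields a unique invariant density $g_*\asymp1$. It is uniformly smooth, because (a) and (b) give $\|\partial^iR^jg\|_\infty\le C_i\Lambda^{-j}\|\partial^ig\|_\infty+C_{i,j}\|g\|_{C^{i-1}}$ for $i\ge1$.

For (ii), put $f=u|_{I_0}$. Iterating the equation on each half-line gives, with $w_k=(-r)^k$,

$$
u=S_-(s-rL_+f)\quad(y\le0),\qquad u=S_+(s-rL_-u)\quad(y\ge0). \tag{13}
$$

Restricting to $I_0$, we obtain $f=\sum_\Psi(-r)^\tau(f\circ\Psi)|\Psi'|+f_0$, and $\|f_0\|_{C^1}\le C/\sigma$ by Lemma 1. The operator in this equation is $R_r$ acting on pairs $(f,-f)$. Such pairs have zero integral and are mapped to pairs of the same form, so Eq. (12) can be iterated. By density, the powers of the operator tend to zero on all of $L^1$. Thus $f$ is given by the Neumann series, and $\|f\|_\infty\le C/\sigma$. Inserting this in Eq. (13) proves (ii).

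For (i), the same iteration with $s=0$ and $w_k=1$ reconstructs any invariant pair from its restriction $\nu g_*$ to the two intervals. The invariance equation shows that the pair is also smooth across $y=0$. For regular parameters, Lemma 1 gives the envelope $\nu\ell^{-2}$, and Eq. (10) gives a matching lower bound in the inner half of $U$. Normalization then yields $\nu\asymp\sigma$.

Near $-1$ we have $\rho_i=\sum_n(\hat f_i\circ G^n)(G^n)'$, where $\hat f_i$ is the density that entered the negative axis during the last two steps. It satisfies $\hat f_i\asymp\nu$ and $|\hat f_i'|\le C\nu$. Equation (9) and the identity $\sum_n|v(y_n)|=|y-p|$ give Eq. (11), with $\nu_i=\hat f_i(p)$.

Finally, $Q$ and $\ell$ are bounded below near any given parameter value. The densities are therefore locally uniformly bounded in $C^1$, and uniqueness implies continuity. ∎

Both the stability problem and the period-two problem reduce to one integral. For $A=0$, a perturbation $\delta c_t=(-1/r)^t$ acts through $\delta\rho_{t+1}=L\,\delta\rho_t-\rho'\delta c_t$. It produces a response $\delta m_t=\chi(r)\,\delta c_t$, with $\chi=r\int\phi\,(1+rL)^{-1}\rho'$.

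For $A>0$ we have $L\rho_0(y)=\rho_1(y+A)$ and $L\rho_1(y)=\rho_0(y-A)$. These give the exact identity

$$
(1+L)\frac{\rho_0-\rho_1}{2A}=\varrho',\qquad\varrho(y)=\frac1{2A}\int_0^A[\rho_0(y-A')+\rho_1(y+A')]\,dA' .
$$

Put $\varrho=\rho$ when $A=0$, and let $X=\int\phi u$, where $(1+rL)u=\varrho'$. Then

$$
\chi=rX\quad(A=0,\ r<1),\qquad D=AX\quad(A>0,\ r=1). \tag{14}
$$

**Lemma 3.** *Let the parameters be regular and put $\gamma=1-r$. If $\Delta\ge\Delta_0$, then $|X|\le C\sigma^{-1}\ln(2/\sigma)$. If $\Delta<\Delta_0$, then*

$$
X=\frac1\Delta\Big[1+O\Big(\Delta^{1/5}+\alpha^{1/2}+\frac\gamma\Delta\Big)\Big],\qquad|X|\le C\Big(\frac1\gamma+\Delta^{-4/5}\Big). \tag{15}
$$

*Proof.* Since $|\phi|\le C\ell$ in $U$, the remainder in Lemma 2(ii) contributes $O(\sigma^{-1}\ln(2/\sigma))$ to $\int\phi u$. This settles the case in which $U$ is empty.

Near $\beta=1$, the source $\varrho'$ has only the envelope $\sigma\ell^{-4}$, and a cancellation is needed. Write $u=\varrho'/(1+r)+\tilde u$. The identity $(Lg)'=L(g+yg')$ gives

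$$
(1+rL)\tilde u=\frac r{1+r}\Big\{(\varrho-L\varrho)'+L\big[((y-1)\varrho)'\big]\Big\}.
$$

Both $\varrho$ and $L\varrho$ differ from $(\rho_0+\rho_1)/2$ by terms with envelope $A\lambda\sigma\ell^{-2}$. As $A\le\sigma^3\le\ell^3$, the first term in braces has envelope $\sigma\ell^{-3}$. So does the second, because $|y-1|\le C\ell$ in $U$. Lemma 2(ii) therefore applies to $\tilde u$. Together with $\int|\phi\varrho'|\le C/\sigma$, this proves the first claim.

Near $\beta=-1$, the source $\varrho'$ already has envelope $\sigma\ell^{-3}$. Choose $U$ so that the unforced $\psi_-$ maps it into itself. Then

$$
X=\int_U\Phi\,\varrho'+O\big(\sigma^{-1}\ln(1/\sigma)\big),\qquad\Phi(y)=\sum_k(-r)^k\phi(T^ky),
$$

where the sum runs while the orbit stays in $U$. From now on $p$ and $v$ refer to the unforced map. Put $z_n=T^{2n}y$.

We have $\phi(y)-r\phi(Ty)=-(1+r)(y-p)+O(\ell^2)$. Also $\sum_n\ell(z_n)^2\le C\ln(1/|y-p|)$, because the steps have length $\asymp|z_n-p|\,\ell(z_n)^2$. Hence

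$$
\Phi=-(1+r)\sum_nr^{2n}(z_n-p)+O\big(\ln(1/|y-p|)\big). \tag{16}
$$

The last term contributes $O(\sigma^{-1}\ln(1/\sigma))$ to $X$.

Let $\omega=\sqrt{6\Delta}$. Comparing the sum with the integral of $1/Q$ and using Eq. (8), we find

$$
\sum_n(z_n-p)=\frac6\omega\arctan\frac\omega{y-p}+O(\ln(1/\ell)), \tag{17}
$$

and this sum is $O(1/\ell)$. The orbit leaves $U$ within $C\Delta^{-1}\ln(2+\sigma/|y-p|)$ steps. Replacing $(1+r)r^{2n}$ by $2$ in Eq. (16) therefore changes $X$ by $O(\gamma/\Delta^2)$.

Equations (8) and (11), with normalization, give

$$
\varrho=P\,[1+O(\zeta)],\qquad P=\frac{\omega}{\pi[\omega^2+(y-p)^2]},\qquad\zeta=\ell+\alpha+\sigma\ln(1/\sigma).
$$

The second derivatives of $\varrho$ and $P$ are $O(\sigma\ell^{-4})$. Interpolation on intervals of length $\asymp\ell$ then gives $|\varrho'-P'|\le C\zeta^{1/2}\sigma\ell^{-3}$. Replacing $\varrho'$ by $P'$ costs $O(\Delta^{-1}(\Delta^{1/5}+\alpha^{1/2}))$. Up to an error already counted, what remains is

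$$
\frac{24}{\pi\omega^2}\int_{-\infty}^\infty\frac{x\arctan(1/x)}{(1+x^2)^2}\,dx=\frac6{\omega^2}=\frac1\Delta .
$$

For the second bound in Eq. (15), note that $\ell(z_n)$ needs at least $1/(C\ell^2)$ steps to double, where $\ell=\ell(y)$. Splitting the sum at that time gives

$$\sum_nr^{2n}|z_n-p|\le C\ell/\gamma+Ce^{-\gamma/(C\ell^2)}/\ell\le C'\ell/\gamma .$$

Since $\int\ell\,|\varrho'|\le C$, the bound follows. ∎

We now apply these estimates to the network, beginning with its turbulent state.

*Proof of Theorem 1.* For $A=0$, $\mu$ is a function of $\beta$. It is bounded and nonpositive for $|\beta|<1$. For $\beta\le-1$, Eq. (5) gives $0\le\mu\le|\Delta|/2$. For $\beta\ge1$ the fixed point $e^\mu$ satisfies $e^\mu=\beta+\mu$, so $\mu\le\beta$.

Since $\kappa\le1$ and $-2\ln2\le c_\epsilon<-\kappa$, the continuous function $c-c_\epsilon-\kappa\langle\mu\rangle$ is positive for $c\ge0$ and negative for $c\le-2$. A turbulent state therefore exists, and every one has $-2<c<0$. In this range $\langle\mu\rangle\le c^2/8\le1/2$, so that $-C\epsilon\le c\le-\epsilon/2$. In particular, the values $\beta=b+c$ cover a neighborhood of $-1$.

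By Eq. (3), the mode $(-1/r)^t$ exists exactly when $\kappa\langle\chi(r)\rangle=1$. A locked element has $\chi=r/(e^\mu-r)$, and $|d\beta|=(1+e^\mu)\,d\mu$. Let $\mu_c\asymp|c|$ be the largest value of $\mu$. The locked elements contribute

$$
\frac12\int_0^{\mu_c}\frac{r(1+e^\mu)}{e^\mu-r}\,d\mu=\frac{r\mu_c}2+\frac{1+r}2\ln\frac{1-re^{-\mu_c}}{1-r}=\ln\Big(1+\frac{|c|}\gamma\Big)+O(1).
$$

For the chaotic elements use Lemma 3, taking the second estimate in Eq. (15) for $\Delta<\gamma$ and the first for $\Delta>\gamma$. The error terms integrate to $O(1)$, and so does the bound near $\beta=1$. Altogether,

$$
\langle\chi(r)\rangle=\ln\Big(1+\frac{|c|}\gamma\Big)+\frac12\ln\frac1\gamma+O(1). \tag{18}
$$

The remainder is bounded in $r$ for each turbulent state, and uniformly so for small $\epsilon$.

For each $\beta$, the function $u$ is $L^1$-continuous in $r$ and uniformly bounded, so $\chi$ is continuous. By Lemma 3 and dominated convergence, $\langle\chi\rangle$ is continuous on $[0,1)$. It vanishes at $r=0$ and diverges as $r\to1$, so it takes the value $1/\kappa$.

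For small $\epsilon$, Eq. (18) with $1/\kappa=1/\epsilon-1$ forces $\gamma<|c|$. It then gives $\epsilon\gamma^{-3/2}\asymp e^{1/\epsilon}$. ∎

A finite oscillation cuts off the same logarithm at $|\Delta|\asymp A^{2/3}$, and this fixes its amplitude.

*Proof of Theorem 2.* Consider the rectangle

$$-C_1\epsilon\le c\le-\epsilon/2,\qquad e^{-2/\epsilon}\le A\le\epsilon^2 .$$

For small $\epsilon$ every element is locked, critical or regular. We estimate $D$ in each case.

For a locked element put $x=-\Delta$. If $x\le KA^{2/3}$, with $K$ large, use $D\le(6A)^{1/3}$. These elements contribute $O(A)$ to $\langle D\rangle$. For larger $x$, Eq. (5) gives $x=2\mu+O(\mu^2+D^2)$ and $A/D=\mu+O(\mu^2+D^2)$. Hence $\mu\asymp x$, $D\le A/\mu$ and

$$D/A=2/x+O(1+A^2/x^4).$$

For a critical element, Eq. (11), the bound $Q_i\le C\ell^2$ and normalization give $\nu_i\le CA^{1/3}$. The region $|\eta|\le KA^{1/3}$ and the complement of $U$ each contribute $O(A^{1/3})$ to $m_i$. In the rest of $U$, Eqs. (7) and (11) give

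$$\phi\rho_i=-6\nu_i/\eta+O\big(\nu_i(1+A^{1/3}/\eta^2)\big).$$

The leading term is odd in $\eta$, so this region also contributes $O(A^{1/3})$. Critical elements form a fraction $O(A^{2/3})$ of the network and thus contribute $O(A)$ to $\langle D\rangle$.

For regular elements, Eq. (14) and Lemma 3 apply with $\gamma=0$. The error terms, divided by $A$, again integrate to $O(1)$. Adding the three contributions,

$$
\frac{\langle D\rangle}A=\ln\frac{|c|}{A^{2/3}}+\frac12\ln\frac1{A^{2/3}}+O(1)=\ln\frac\epsilon A+O(1). \tag{19}
$$

In all three cases $m_0$ and $m_1$ are uniformly bounded. They are continuous in $(\beta,A)$ except possibly on the curve $\beta=\beta_*(A)$. By dominated convergence, $\langle\mu\rangle$ and $\langle D\rangle$ are continuous on the rectangle. Moreover $-C\le\langle\mu\rangle\le o(1)$, with $C$ independent of $C_1$, because $\mu\le0$ for regular elements and the others form a fraction $O(\epsilon)$.

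Take $C_1$ large and then $\epsilon$ small. The function $c-c_\epsilon-\kappa\langle\mu\rangle$ has opposite signs on the two sides of the rectangle where $c$ is extremal. By Eq. (19), $\kappa\langle D\rangle/A-1$ has opposite signs on the other two sides. The Poincaré–Miranda theorem gives a common zero, which solves Eq. (4).

At any such zero, Eq. (19) gives $A\asymp\epsilon e^{-1/\epsilon}$, and so $a=A/\kappa\asymp e^{-1/\epsilon}$. The locked fraction is $|c|/2+O(A^{2/3})\asymp\epsilon$. The remaining elements have invariant densities and uniformly expanding return maps. ∎

It remains to determine when a single element can resolve this oscillation.

*Proof of Theorem 3.* The mean field takes the two values $\bar h\pm a$. By Eq. (2), $E_d^2$ is four times the probability that the nearest neighbor has the wrong parity. The rescaling from $x$ to $y$ does not change nearest neighbors.

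The function $y_t-\ln|y_{t-1}|$ equals $\beta+A$ for one parity and $\beta-A$ for the other. Almost every query is therefore at a positive distance from all vectors of the wrong parity. At fixed $\epsilon$ its nearest neighbor converges to it as $M\to\infty$, which proves the first claim.

Now let $\epsilon\to0$, so that $\beta\to b$ and the element is regular. Its delay vectors lie on two curves, one for each parity, which are graphs over the oldest coordinate. Near almost every query these curves are smooth and differ by $O(A)$ in $C^1$. The function just considered shows that their separation is also bounded below by a multiple of $A$. By Lemma 2, the densities on both curves converge to the same continuous function.

Magnify a neighborhood of the query by the factor $M$. If $MA\to\infty$, the curve of the wrong parity recedes to infinity. The nearest point of the correct parity stays at a distance that is bounded in probability, so $E_d\to0$. If $MA\to0$, the two sets of reference points converge to independent Poisson processes of equal intensity on the same line. The two parities are then equally likely, and $E_d^2\to2$. Since $A\asymp\epsilon e^{-1/\epsilon}$, the theorem follows. ∎

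In conclusion, the infinite heterogeneous network of Ref. [3] has no stable turbulent phase for $0<\epsilon\le1/2$. Period-two collective states appear from $\epsilon=0$, with an amplitude that vanishes faster than every power of $\epsilon$, so the onset is of infinite order. The elements near $\beta=-1$ are responsible: the periodic ones supply two thirds of the leading logarithm and the intermittent ones supply one third. If the disorder is confined to a smaller symmetric interval, Lemma 3 makes $\chi$ bounded, and there is no growing alternating mode at weak coupling. In the period-two states, one element carries complete information about the mean field. The fall of the prediction error marks the coupling at which the available data resolve that information, and it moves to zero as $1/\ln M$.

These results have limits. Theorem 1 concerns linear instability, and we have not proved that the states of Theorem 2 attract typical initial conditions. All three theorems are for $N=\infty$, so they do not determine the value $0.04$ observed at $N=10^4$, where statistical fluctuations are also present. The joint dependence of the apparent threshold on $N$ and $M$ remains open.

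---

[1] H. Chaté and P. Manneville, Prog. Theor. Phys. **87**, 1 (1992).

[2] K. Kaneko, Phys. Rev. Lett. **65**, 1391 (1990); A. S. Pikovsky and J. Kurths, Phys. Rev. Lett. **72**, 1644 (1994).

[3] L. Cisneros, J. Jiménez, M. G. Cosenza, and A. Parravano, Phys. Rev. E **65**, 045204(R) (2002).

[4] T. Kawabe and Y. Kondo, Prog. Theor. Phys. **85**, 759 (1991).

[5] M. G. Cosenza and J. González, Prog. Theor. Phys. **100**, 21 (1998).

[6] M. Escalona-Morán, G. Paredes, and M. G. Cosenza, arXiv:1010.4810.

[7] G. Keller, in *Fractal Geometry and Stochastics II* (Birkhäuser, Basel, 2000), p. 183.

[8] W. Bahsoun and A. Korepanov, Ergodic Theory Dynam. Systems **44**, 945 (2024).

[9] W. Bahsoun and C. Liverani, Adv. Math. **463**, 110115 (2025).

[10] C. L. Wormell and G. A. Gottwald, Chaos **29**, 113127 (2019).

[11] T. Shibata and K. Kaneko, Europhys. Lett. **38**, 417 (1997).

[12] S. V. Ershov and A. B. Potapov, Physica D **86**, 523 (1995); N. Nakagawa and T. S. Komatsu, Phys. Rev. E **57**, 1570 (1998).

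[13] L. N. Cooper, Phys. Rev. **104**, 1189 (1956).

[14] Y. Pomeau and P. Manneville, Commun. Math. Phys. **74**, 189 (1980).

[15] A. Lasota and J. A. Yorke, Trans. Amer. Math. Soc. **186**, 481 (1973).

[16] A. Korepanov, Nonlinearity **29**, 1735 (2016); W. Bahsoun and B. Saussol, Discrete Contin. Dyn. Syst. **36**, 6657 (2016).
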